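\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{remark}{\bf Remark}
\newtheorem{definition}{\bf Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathbf{D}}

\begin{document}

\title{\LARGE The Degrees of Freedom Region of the MIMO Interference Channel with Output Feedback and Delayed CSIT of Arbitrary Quality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-user MIMO interference channel (IC) with i.i.d.\ Rayleigh fading is considered when the transmitters learn, after a delay, the channel outputs and estimates of the four channel matrices. At power $P$, the estimate of link $(i,j)$ has error variance $P^{-\beta_{ij}}$. The degrees of freedom (DoF) region is determined for all numbers of antennas and all four exponents. Perfect estimates give the known Shannon-feedback region. Useless estimates give the region with output feedback alone, which Vaze and Varanasi left open for a class of ICs. On every IC of that class, output feedback turns out to be strictly weaker than delayed channel state information at the transmitters (CSIT). The smallest exponent that restores the Shannon-feedback region is found explicitly and is always less than one. The converse rests on a new outer bound, in which a part of the channel hidden from the transmitters competes with one of the messages for the same signal dimensions. The bounds locate the capacity region to within $O(\log\log P)$ bits in general, and to within a constant number of bits under Shannon feedback.
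\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a fast-fading network, anything that is fed back describes a channel that has already changed. Such feedback can nevertheless increase the degrees of freedom (DoF). Maddah-Ali and Tse \cite{MAT} showed this for the broadcast channel with delayed channel state information at the transmitter (CSIT). Maleki, Jafar, and Shamai \cite{MJS} showed it for interference networks, both with delayed CSIT and with output feedback. In the broadcast scheme, the transmitter uses a past channel state only to compute what a receiver overheard, so either kind of feedback will do. With distributed transmitters, an output is a mixture of signals from different sources, and it is less clear that one kind can replace the other.

The two-user multiple-input multiple-output (MIMO) interference channel (IC) is a natural place to study this question. Let transmitter $i$ have $M_i$ antennas and receiver $i$ have $N_i$. The DoF region is known with no CSIT \cite{ZG,VVloc} and with delayed CSIT \cite{VVdel}. The region $\D^{\rm S}$ with Shannon feedback, meaning exact delayed knowledge of both outputs and channel matrices, was found by Vaze and Varanasi \cite{VV} and independently by Tandon, Mohajer, Poor, and Shamai \cite{TMPS}. It is also shown in \cite{VV} that output feedback alone achieves $\D^{\rm S}$ unless
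\begin{equation}\label{eq:class}
\min(M_1,N_1)>N_2>M_2
\end{equation}
or the mirror image of this inequality holds. For the remaining ICs, \cite{VV} leaves open both the output-feedback region and its relation to the other regions. We know of no later solution.

Imperfect delayed CSIT has been studied without output feedback, for broadcast channels and symmetric ICs \cite{CE1,CE2,Zhang}. Chen and Elia \cite{CE1,CE2} observed that it can be as useful as perfect delayed CSIT. Constant-gap capacity results for ICs with feedback are known for static channels \cite{ST,AAW} and for fading channels with single antennas \cite{SKD}.

This paper treats output feedback together with delayed CSIT of any quality. In particular, suppose that \eqref{eq:class} holds, and let $P^{-\beta_1}$ be the smaller of the estimation error variances on the two links leaving transmitter 1. We show that the DoF region is the part of $\D^{\rm S}$ in which
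\[
\frac{d_1+d_2-N_2}{\min(M_1,N_1+N_2)-N_2}+\frac{d_2}{M_2}\le 1+\beta_1 .
\]
The main theorem of \cite{VV} corresponds to $\beta_1=\infty$, and its open problem to $\beta_1=0$. Moreover, that theorem is sharpened from a DoF statement to a constant-gap one, and we find the least CSIT quality under which it remains true.

The new bound has the shape of the no-CSIT bound of Zhu and Guo \cite{ZG}, which \cite{VVloc} explains through interference localization. Those proofs use the independence of the codewords from each other and from the channel matrices, and feedback destroys both. Our proof uses the fact that an output reveals the action of the channel on the transmitted vector only. We combine this with a single-letter inequality whose underlying idea is the aligned image sets argument of Davoodi and Jafar \cite{DJ}. The achievability scheme uses the block-Markov structure of \cite{CE2,YYGK}, along with the idea from \cite{VV,TMPS} that one transmitter should relay information about the other's signal.

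Section \ref{sec:main} gives the model, the results, and an example. Sections \ref{sec:outer} and \ref{sec:inner} prove the two theorems, and the appendices contain the remaining proofs.

\section{Channel Model, Main Results, and the Role of CSIT Quality}\label{sec:main}

\subsection{The MIMO IC with Output Feedback and Imperfect Delayed CSIT}

Transmitters T1 and T2 send independent, uniformly distributed messages $\M_1$ and $\M_2$ to receivers R1 and R2 over the channel
\[
Y_i(t)=H_{i1}(t)X_1(t)+H_{i2}(t)X_2(t)+W_i(t),\qquad i=1,2 .
\]
Here $X_j(t)\in\mathbb{C}^{M_j}$, $Y_i(t)\in\mathbb{C}^{N_i}$, $W_i(t)\sim\CN(0,I)$, and $\E\|X_j(t)\|^2\le P$ for all $j$ and $t$. We take $P\ge4$. Given exponents $\beta_{ij}\in[0,\infty]$, let
\[
H_{ij}(t)=\hat H_{ij}(t)+\tilde H_{ij}(t),
\]
where the estimate $\hat H_{ij}(t)$ has $\CN(0,1-P^{-\beta_{ij}})$ entries and the error $\tilde H_{ij}(t)$ has $\CN(0,P^{-\beta_{ij}})$ entries. The messages and all entries of the estimates, errors, and noises at all times are mutually independent. The fading is therefore i.i.d.\ Rayleigh.

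{\em Notation:} Logarithms are to base 2, and $A^t=(A(1),\dots,A(t))$. We write
\[
N=N_1+N_2,\qquad M_j'=\min(M_j,N),\qquad \beta_j=\max(\beta_{1j},\beta_{2j}).
\]
The vector $Y$ is $Y_1$ stacked above $Y_2$, and $W$ is defined likewise. The $N\times M_j$ matrix $H_j$ is $H_{1j}$ stacked above $H_{2j}$, so that $Y=H_1X_1+H_2X_2+W$. The collections of all four channel matrices and all four estimates are $H$ and $\hat H$. The $k$th entry of $Y_i$ is $Y_{ik}$, and $Y_{\mathcal A}$ consists of the outputs at a set $\mathcal A$ of receive antennas.

The encoders have the form
\[
X_j(t)=f_{j,t}\big(\M_j,Y^{t-1},\hat H^{t-1}\big),
\]
and R$i$ decodes from $(Y_i^n,H^n)$. Our results are the same whether or not the receivers also know $\hat H^n$. Let $\mathcal C(P)$ be the closure of the set of rate pairs achievable with vanishing error probability. As in \cite{VV}, the DoF region $\D^{\beta}$ is the set of $d\in\mathbb{R}_+^2$ such that
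\[
w\cdot d\le\limsup_{P\to\infty}\ \sup_{R\in\mathcal C(P)}\frac{w\cdot R}{\log P}\qquad\text{for all }w\in\mathbb{R}_+^2 .
\]
Setting every $\beta_{ij}=\infty$ gives Shannon feedback. Setting every $\beta_{ij}=0$ gives output feedback alone, whose DoF region is denoted by $\D^{\rm op}$. The regions without output feedback are denoted by $\D^{\rm no}$ (no CSIT) and $\D^{\rm dCSI}$ (perfect delayed CSIT).

\subsection{Main Results}

Let $\D^{\rm S}$ be the set of $d\in\mathbb{R}_+^2$ satisfying
\begin{align*}
L_{0i}:&\quad d_i\le\min(M_i,N_i),\qquad i=1,2,\\
L_1:&\quad \frac{d_1}{M_1'}+\frac{d_2}{\min(N_2,M_1)}\le\frac{\min(N_2,M_1+M_2)}{\min(N_2,M_1)},\\
L_2:&\quad \frac{d_1}{\min(N_1,M_2)}+\frac{d_2}{M_2'}\le\frac{\min(N_1,M_1+M_2)}{\min(N_1,M_2)},\\
L_3:&\quad d_1+d_2\le\min\big[M_1+M_2,\ N,\ \max(M_1,N_2),\ \max(M_2,N_1)\big].
\end{align*}
This is the Shannon-feedback region of \cite{VV,TMPS}. We first record that its bounds hold up to a constant.

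\begin{lemma}\label{lem:old}
If $w\cdot d\le c$ is any of $L_{01},L_{02},L_1,L_2,L_3$, then every $R\in\mathcal C(P)$ satisfies $w\cdot R\le c\log P+K$, where $K$ depends only on the numbers of antennas.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:old}.
\end{IEEEproof}

\begin{definition}
For $\{i,j\}=\{1,2\}$, Condition A$i$ is the inequality $\min(M_i,N_i)>N_j>M_j$. The region $\D^\beta_{\rm outer}$ consists of the points of $\D^{\rm S}$ that satisfy
\begin{align*}
L_4:&\quad \frac{d_1+d_2-N_2}{M_1'-N_2}+\frac{d_2}{M_2}\le1+\beta_1\qquad\text{if Condition A1 holds},\\
L_5:&\quad \frac{d_1+d_2-N_1}{M_2'-N_1}+\frac{d_1}{M_1}\le1+\beta_2\qquad\text{if Condition A2 holds}.
\end{align*}
\end{definition}

At most one of the two conditions holds. Each statement below about Condition A1 has a counterpart for Condition A2, with the users exchanged.

\begin{theorem}[Outer Bound]\label{thm:outer}
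Under Condition A1, every $(R_1,R_2)\in\mathcal C(P)$ satisfies
\[
\frac{R_1+R_2-N_2\log P}{M_1'-N_2}+\frac{R_2}{M_2}\le(1+\beta_1)\log P+\log\log P+K,
\]
where $K$ depends only on the numbers of antennas.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:outer}.
\end{IEEEproof}

\begin{theorem}[The DoF Region]\label{thm:main}
For all numbers of antennas and all exponents $\beta_{ij}\in[0,\infty]$,
\[
\D^\beta=\D^\beta_{\rm outer}.
\]
Moreover, there is a constant $K$, independent of $P$, such that
\begin{equation}\label{eq:ach}
\big((d_1\log P-K)^+,\ (d_2\log P-K)^+\big)\in\mathcal C(P)\qquad\text{for all }d\in\D^\beta_{\rm outer}.
\end{equation}
Hence $\mathcal C(P)$ and $(\log P)\,\D^\beta_{\rm outer}$ are within $O(\log\log P)$ bits per user of each other. They are within $O(1)$ bits whenever $\D^\beta_{\rm outer}=\D^{\rm S}$, and in particular under Shannon feedback.
\end{theorem}
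\begin{IEEEproof}
The converse statements follow from Lemma \ref{lem:old} and Theorem \ref{thm:outer}. Section \ref{sec:inner} proves \eqref{eq:ach}.
\end{IEEEproof}

The first corollary settles the open problem of \cite{VV}. The second says how much of the CSIT in Shannon feedback is needed.

\begin{corollary}[Output Feedback]\label{cor:op}
If neither condition holds, then $\D^{\rm op}=\D^{\rm S}$. Under Condition A1,
\[
\D^{\rm op}=\Big\{d\in\mathbb{R}_+^2\ \Big|\ d_2\le M_2,\ \ d_1+d_2\le N_1,\ \ d_1+\frac{M_1'-N_2+M_2}{M_2}\,d_2\le M_1'\Big\}.
\]
In this case $\D^{\rm op}\subsetneq\D^{\rm dCSI}$. Further, $\D^{\rm op}=\D^{\rm no}$ if $M_1\le N_1$, and $\D^{\rm op}\supsetneq\D^{\rm no}$ if $M_1>N_1$.
\end{corollary}

\begin{corollary}[Critical CSIT Quality]\label{cor:thr}
Under Condition A1, $\D^\beta=\D^{\rm S}$ if and only if
\[
\beta_1\ \ge\ \beta^\star=\min\Big(1-\frac{M_2}{N_2},\ \frac{N_1-N_2}{M_1'-N_2}\Big).
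\]
The threshold satisfies $0<\beta^\star<1$.
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:cor} for both corollaries.
\end{IEEEproof}

\begin{remark}
Under Condition A1, the region does not depend on $\beta_{12}$ or $\beta_{22}$. Thus exact delayed knowledge of both links leaving T2 adds no DoF to output feedback. The optimal scheme uses no feedback at T2 at all.
\end{remark}

\subsection{An Example}

Take $(M_1,M_2,N_1,N_2)=(6,2,4,3)$, the running example of \cite{VV,TMPS}. Theorem \ref{thm:main} gives the region
\[
d_2\le2,\qquad d_1+d_2\le4,\qquad 2d_1+5d_2\le12+6\beta_1 .
\]
At $d_2=2$, the largest $d_1$ is $\min(1+3\beta_1,2)$. Output feedback alone therefore gives $d_1=1$, as with no feedback. The delayed-CSIT value $5/3$ is reached at $\beta_1=2/9$, and the Shannon-feedback value $2$ at $\beta_1=1/3$.

Output feedback alone does help elsewhere on the boundary. The corner $(8/3,4/3)$ violates the no-CSIT bound $d_1+\frac32d_2\le4$, yet it can be achieved in three slots. In the first, T1 sends six symbols and T2 is silent. In slot $k+1$, for $k=1,2$, T2 sends two new symbols while T1 sends one new symbol and $Y_{2k}(1)$. R2 removes its own past output and solves for three unknowns. R1 solves for all four, and so collects the two equations that it lacked after the first slot.

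\subsection{Comparison of Output Feedback and Delayed CSIT}

The following informal picture motivates $L_4$ and is not used in the proofs. Suppose that T1 sends, on $M_1'$ antennas, a signal of power $P^s$ that R2 cannot decode. This can raise the sum DoF to $N_2+(M_1'-N_2)s$. It also buries the lowest $s$ power levels of T2's signal at R2.

With perfect delayed CSIT, T1 can compute this interference and help R2 remove it. With output feedback alone, T1 sees only the sum of the interference and T2's signal, and cannot separate them. An estimate of quality $\beta_1$ lets T1 remove $\beta_1$ levels of interference, which leaves $d_2\le M_2\big(1-(s-\beta_1)^+\big)$. Eliminating $s$ gives $L_4$. Theorem \ref{thm:outer} shows that no code, linear or otherwise, does better.

\section{Proof of Theorem \ref{thm:outer}}\label{sec:outer}

In this section and Appendix \ref{app:old}, the constants in $O(\cdot)$ depend only on the numbers of antennas. We fix $P$ and a sequence of codes with vanishing error probability. The blocklength $n$ is taken large enough that the error terms in Fano's inequality are at most $n$.

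We begin with some bounds that hold for every antenna configuration. Let $S(t)$ be any i.i.d.\ state sequence that is independent of the messages and noises and such that $S(t)$ determines $(H(t),\hat H(t))$. Since $H(t)$ is independent of the inputs at time $t$, each entry of $Y(t)$ has second moment at most $2P+1$. Also, $h(Y^n|\M_1,\M_2,S^n)=nN\log\pi e$ by the chain rule. Fano's inequality, with $(Y_2^n,\M_2)$ given to R1, therefore yields
\begin{align}
nR_2&\le nN_2\log P-h(Y_2^n|\M_2,S^n)+O(n),\label{eq:R2}\\
nR_1&\le h(Y^n|\M_2,S^n)+O(n).\label{eq:R1}
\end{align}

\begin{lemma}\label{lem:rest}
If $\mathcal A$ contains at least $M_1'$ of the $N$ receive antennas, then
\[
h\big(Y_{\mathcal A^c}(t)\,\big|\,Y_{\mathcal A}(t),X_2(t),H(t)\big)\le O(1).
\]
\end{lemma}
\begin{IEEEproof}
We may assume $M_1<N$, since otherwise $\mathcal A^c$ is empty. Choose $M_1$ antennas in $\mathcal A$. Let $\Phi$ be the corresponding square submatrix of $H_1(t)$, and $W'$ the corresponding noise vector. Consider an antenna outside $\mathcal A$, with row $\phi$ of $H_1(t)$ and noise $w$. Subtracting a function of the conditioning variables from its output leaves $w-\phi\Phi^{-1}W'$. Given $H(t)$, this has entropy $\E\log\big[\pi e(1+\|\phi\Phi^{-1}\|^2)\big]$, which is finite by Cramer's rule and the integrability of $\log|\det\Phi|$.
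\end{IEEEproof}

Let $m=(M_1'-N_2)^+$ and
\[
\Delta_k=\sum_{t=1}^n h\big(Y_{1k}(t)\,\big|\,Y_1^{t-1},Y_2^n,\M_2,S^n\big).
\]
The conditioning includes the future outputs of R2, and it determines $X_2(t)$. Add \eqref{eq:R2} and \eqref{eq:R1}, and expand $h(Y_1^n|Y_2^n,\M_2,S^n)$ by the chain rule. Apply Lemma \ref{lem:rest} with $\mathcal A$ consisting of all antennas of R2 and the first $m$ antennas of R1. This gives
\begin{equation}\label{eq:sum}
n(R_1+R_2)\le nN_2\log P+\sum_{k=1}^m\Delta_k+O(n).
\end{equation}

\begin{lemma}\label{lem:main}
If $N_2>M_2$ and $\beta_1<\infty$, then for each $k\le N_1$,
\[
\frac{\Delta_k}{n}+\frac{R_2}{M_2}\le(1+\beta_1)\log P+\log\log P+O(1).
\]
\end{lemma}
\begin{IEEEproof}
See Section \ref{subsec:main}.
\end{IEEEproof}

Under Condition A1 we have $m=M_1'-N_2>0$. Substituting Lemma \ref{lem:main} into \eqref{eq:sum} and dividing by $nm$ proves Theorem \ref{thm:outer}, which is vacuous if $\beta_1=\infty$.

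\subsection{Proof of Lemma \ref{lem:main}}\label{subsec:main}

We first isolate the hidden part of the channel. Time indices are omitted when they all equal $t$. Let $\sigma^2=P^{-\beta_1}$. Both $\tilde H_{11}$ and $\tilde H_{21}$ have entries of variance at least $\sigma^2$. By splitting them into independent Gaussian summands, on an enlarged probability space if necessary, we can write
\[
H_1=\check H_1+\sigma\Xi ,
\]
where $\Xi$ has i.i.d.\ $\CN(0,1)$ entries and is independent of $(\hat H,\check H_1,H_2)$.

The columns of $Q=H_2(H_2^*H_2)^{-1/2}$ form an orthonormal basis of the range of $H_2$. Complete $Q$ to a unitary matrix $[Q\ Q_\perp]$ that is a function of $H_2$, and define
\[
G=Q^*\Xi,\qquad \Theta=\big(\hat H,\check H_1,H_2,Q_\perp^*\Xi\big).
\]
By unitary invariance, the $M_2\times M_1$ matrix $G$ has i.i.d.\ $\CN(0,1)$ entries and is independent of $\Theta$. Moreover,
\begin{equation}\label{eq:split}
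H_1=\bar H_1+\sigma QG,
\end{equation}
where $\bar H_1=\check H_1+\sigma Q_\perp Q_\perp^*\Xi$ is a function of $\Theta$. We take $S=(\Theta,G)$. The essential point is that $X_j(t)$ is a function of $(\M_j,Y^{t-1},\Theta^{t-1})$, so the encoders see $G$ only through the outputs.

We will bound the quantity
\[
J=I\big(G^n;\M_1,Y_1^n\,\big|\,\M_2,Y_2^n,\Theta^n\big)
\]
from both sides. The upper bound says that $G^n$ and $\M_2$ share $M_2$ dimensions.

\begin{lemma}\label{lem:Jup}
$nR_2+J\le nM_2\log P+O(n)$.
\end{lemma}
\begin{IEEEproof}
By Fano's inequality, $nR_2\le I(\M_2;Y_2^n,G^n|\Theta^n)+O(n)$. The chain rule and the mutual independence of $\M_1,\M_2,G^n,\Theta^n$ give
\begin{align*}
I(\M_2;Y_2^n,G^n|\Theta^n)+J
&=I(\M_2;Y_2^n|\Theta^n)+I(G^n;\M_1,\M_2,Y_1^n|Y_2^n,\Theta^n)\\
&\le I(\M_2;\M_1,Y^n|\Theta^n)+I(G^n;\M_1,\M_2,Y^n|\Theta^n)\\
&=I(\M_2;Y^n|\M_1,\Theta^n)+I(G^n;Y^n|\M_1,\M_2,\Theta^n)\\
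&=I(\M_2,G^n;Y^n|\M_1,\Theta^n)\\
&=\sum_{t=1}^n h\big(Y(t)\big|Y^{t-1},\M_1,\Theta^n\big)-nN\log\pi e .
\end{align*}
The conditioning in the $t$th term determines $X_1(t)$. By \eqref{eq:split},
\[
Q_\perp^*Y=Q_\perp^*\bar H_1X_1+Q_\perp^*W,
\]
so this part of $Y(t)$ has conditional entropy $O(1)$. The other part, $Q^*Y$, has $M_2$ entries and second moment $O(P)$. It contributes at most $M_2\log P+O(1)$.
\end{IEEEproof}

The lower bound on $J$ needs the following inequality. It concerns a noisy linear equation $y=aX+w$ whose value $y$ is already known, while its coefficient vector $a$ is uncertain in the directions orthogonal to $X$. Learning $a$ must then reveal nearly as much about $X$ as any other single linear equation could.

\begin{lemma}\label{lem:key}
Let $\mathcal F$ be a $\sigma$-field. Let $Z$, $X\in\mathbb{C}^M$, $V\in\mathbb{C}$, and a unit vector $u$ with $X=\|X\|u$ be $\mathcal F$-measurable. Let the row vectors $b,c$ and the scalars $y,v$ be functions of $Z$. Let $a$ be a random row vector, let $0<\sigma\le1$, and put
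\[
\zeta=au,\qquad w=y-aX,\qquad w'=V-cX-v .
\]
Suppose that
\begin{enumerate}
\item[(a)] $\zeta$ is $\mathcal F$-measurable and, given $\mathcal F$, $a\delta\sim\CN(b\delta,\sigma^2\|\delta\|^2)$ for every $\delta\perp u$;
\item[(b)] $|w|^2$, $|w'|^2$, $\|b\|^2$, $\|c\|^2$, $|V|^2/P$, and $\log(1+|\zeta|^{-1})$ all have expectation $O(1)$.
\end{enumerate}
Then
\[
h(V|Z)\le I(X;a|Z)+\log\sigma^{-2}+\log\log P+O(1).
\]
\end{lemma}
\begin{IEEEproof}
See Section \ref{subsec:key}.
\end{IEEEproof}

\begin{lemma}\label{lem:Jlow}
For each $k\le N_1$, $\ M_2\Delta_k\le J+nM_2(\beta_1\log P+\log\log P)+O(n)$.
\end{lemma}
\begin{IEEEproof}
Let $g_j(t)$ be row $j$ of $G(t)$, and set
\[
Z_{tj}=\big(\M_2,\,Y_2^n,\,\Theta^n,\,G^{t-1},\,g_1(t),\dots,g_{j-1}(t),\,Y_1^{t-1}\big).
\]
Expand $J$ over the rows of $G^n$, and move $Y_1^{t-1}$ into the conditioning of each term, which cannot increase that term. Since $(\M_1,Z_{tj})$ determines $X_1(t)$,
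\begin{equation}\label{eq:Jchain}
J\ge\sum_{t=1}^n\sum_{j=1}^{M_2}I\big(g_j(t);X_1(t)\,\big|\,Z_{tj}\big).
\end{equation}
Fix $t$ and $j$. We apply Lemma \ref{lem:key} with $Z=Z_{tj}$, $X=X_1(t)$, $V=Y_{1k}(t)$, and $u=X/\|X\|$ (a fixed unit vector if $X=0$).

{\em Choice of the coefficients.} Define the $M_2\times N$ matrix
\[
\Lambda=(H_2^*H_2)^{1/2}\,\big[\,0_{M_2\times N_1}\quad (H_{22}^*H_{22})^{-1}H_{22}^*\,\big].
\]
It satisfies $\Lambda Q=I$, so its $j$th row $\Lambda_j$ has norm at least 1. Since $N_2>M_2$, the complex inverse Wishart matrix $(H_{22}^*H_{22})^{-1}$ has mean $I/(N_2-M_2)$. Hence
\begin{equation}\label{eq:wishart}
\E\|\Lambda\|_F^2=\E\,{\rm tr}\big[(H_{12}^*H_{12}+H_{22}^*H_{22})(H_{22}^*H_{22})^{-1}\big]=M_2+\frac{N_1M_2}{N_2-M_2}.
\end{equation}
The first $N_1$ columns of $\Lambda$ vanish, and $Z$ determines $X_2(t)$. Therefore $\Lambda(Y-H_2X_2)$ is a function of $Z$. Take
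\[
y=\Lambda_j(Y-H_2X_2),\qquad b=\Lambda_j\bar H_1,\qquad a=\Lambda_jH_1=b+\sigma g_j ,
\]
so that $w=\Lambda_jW$. Next, write
\[
Y=\big[H_2X_2+Q\Lambda(Y-H_2X_2)\big]+(I-Q\Lambda)H_1X_1+(I-Q\Lambda)W .
\]
Let $v$ be the $k$th entry of the bracket and $c$ the $k$th row of $(I-Q\Lambda)H_1$. Then $w'$ is the $k$th entry of $(I-Q\Lambda)W$. Because $(I-Q\Lambda)Q=0$, we have $(I-Q\Lambda)H_1=(I-Q\Lambda)\bar H_1$. Thus $b,c,y,v$ are all functions of $Z$.

{\em Hypothesis (a).} Let $\Omega$ consist of both messages, $W^n$, $\Theta^n$, and all rows of $G^n$ except $g_j(t)$. Let $\mathcal F$ be generated by $(\Omega,\,g_j(t)u)$. The inputs up to time $t$, and hence $u$, are functions of $\Omega$. The output $Y(t)$ involves $g_j(t)$ only through $g_j(t)X=\|X\|\,g_j(t)u$. The encoders see $G$ only through the outputs, so by induction every later input and output is also $\mathcal F$-measurable. In particular, $Z$, $X$, $V$, and $\zeta$ are $\mathcal F$-measurable.

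The vector $g_j(t)$ is standard Gaussian and independent of $\Omega$. Given $\mathcal F$, its restriction to the orthogonal complement of $u$ is therefore still standard Gaussian. This proves (a).

{\em Hypothesis (b).} The matrices $Q$ and $\Lambda$ are independent of $(H_1,W)$. Hence \eqref{eq:wishart} bounds the second moments of $w$, $w'$, $c$, and $a$, and we have $\E\|b\|^2\le\E\|a\|^2$. We already know that $\E|V|^2\le2P+1$. Finally, given $(H_2,u)$, the variable $\zeta=\Lambda_jH_1u$ is $\CN(0,\|\Lambda_j\|^2)$ with $\|\Lambda_j\|\ge1$. So $\E\log(1+|\zeta|^{-1})=O(1)$.

Given $Z$, the vectors $a$ and $g_j(t)$ determine each other. Also, $Z$ is a function of $(Y_1^{t-1},Y_2^n,\M_2,S^n)$. Lemma \ref{lem:key} now gives
\begin{align*}
h\big(Y_{1k}(t)\big|Y_1^{t-1},Y_2^n,\M_2,S^n\big)&\le h(V|Z)\\
&\le I\big(g_j(t);X_1(t)\big|Z_{tj}\big)+\beta_1\log P+\log\log P+O(1).
\end{align*}
Sum over $t$ and $j$, and use \eqref{eq:Jchain}.
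\end{IEEEproof}

Adding the inequalities of Lemmas \ref{lem:Jup} and \ref{lem:Jlow}, and dividing by $nM_2$, proves Lemma \ref{lem:main}.

\subsection{Proof of Lemma \ref{lem:key}}\label{subsec:key}

As in \cite{DJ}, the idea is that a candidate $x$ far from $X$ is unlikely to satisfy the same linear equation. Let $\mu_Z$ be the conditional law of $X$ given $Z$, and put $\kappa(x)=\exp(-|ax-y|^2)$.

The probability measure $\kappa\,d\mu_Z/\!\int\kappa\,d\mu_Z$ depends only on $(Z,a)$. The relative entropy of the true law of $X$ given $(Z,a)$ with respect to this measure is non-negative. This gives the mismatched-decoding bound (cf.\ \cite{MKLS})
\[
I(X;a|Z)\ge\E\log\kappa(X)-\E\log\int\kappa(x)\,\mu_Z(dx).
\]
Here $\E\log\kappa(X)=-(\log e)\,\E|w|^2$. Jensen's inequality, applied conditionally on $\mathcal F$, yields
\begin{equation}\label{eq:gmi}
I(X;a|Z)\ge-\E\log\int\E[\kappa(x)|\mathcal F]\,\mu_Z(dx)-O(1).
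\end{equation}

Fix $x$, and write $x-X=\lambda u+\delta$ with $\delta\perp u$. The variable $w=y-\|X\|\zeta$ is $\mathcal F$-measurable. By (a), given $\mathcal F$, the variable $ax-y$ is complex Gaussian with mean $\theta=\lambda\zeta+b\delta-w$ and variance $\tau=\sigma^2\|\delta\|^2$. Therefore
\[
\E[\kappa(x)|\mathcal F]=\frac1{1+\tau}\exp\Big(-\frac{|\theta|^2}{1+\tau}\Big)\le\frac1{\rho^2},\qquad\text{where }\rho=\sqrt{1+\tau+|\theta|^2}.
\]
We have $\|\delta\|\le\rho/\sigma$, $|\theta|\le\rho$, and $1\le\rho\le\rho/\sigma$. Hence
\[
|\lambda||\zeta|\le|\theta|+\|b\|\|\delta\|+|w|\le\frac\rho\sigma\big(1+\|b\|+|w|\big).
\]
It follows that
\[
1+|V-cx-v|\le1+|w'|+\|c\|\big(|\lambda|+\|\delta\|\big)\le\frac{\rho}{\sigma}\,\Gamma,
\]
where
\[
\Gamma=\big(1+\|c\|+|w'|\big)\big(1+\|b\|+|w|\big)\big(1+|\zeta|^{-1}\big).
\]
The variable $\Gamma$ does not depend on $x$, and $\E\log\Gamma=O(1)$ by (b). We have shown that
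\[
\E[\kappa(x)|\mathcal F]\le\frac{\Gamma^2\sigma^{-2}}{1+|V-cx-v|^2}.
\]
For $z\in\mathbb{C}$, define $\psi_Z(z)=\int(1+|z-cx-v|^2)^{-1}\mu_Z(dx)$. Then \eqref{eq:gmi} gives
\begin{equation}\label{eq:psi}
-\E\log\psi_Z(V)\le I(X;a|Z)+\log\sigma^{-2}+O(1).
\end{equation}

It remains to compare the left side with $h(V|Z)$. Let $f(z)=(1+|z|^2/P)^{-1}(1+|z|^2)^{-1}$. Splitting the plane according to which of $|z|$ and $|z-z_0|$ is smaller, we obtain for every $z_0\in\mathbb{C}$
\[
\int_{\mathbb{C}}\frac{dz}{(1+|z|^2/P)(1+|z-z_0|^2)}\le\int_{\mathbb{C}}\big[f(z)+f(z-z_0)\big]dz=\frac{2\pi P\ln P}{P-1}\le4\pi\ln P .
\]
So $q_Z(z)=\psi_Z(z)\big/\big[(1+|z|^2/P)\,4\pi\ln P\big]$ has integral at most 1. By Gibbs' inequality,
\[
h(V|Z)\le-\E\log q_Z(V)=-\E\log\psi_Z(V)+\E\log\big(1+|V|^2/P\big)+\log(4\pi\ln P).
\]
The middle term on the right is $O(1)$ by (b), and \eqref{eq:psi} completes the proof.

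\section{Proof of Theorem \ref{thm:main}}\label{sec:inner}

We prove \eqref{eq:ach}. Call a point $d$ {\em attainable} if the rate pair in \eqref{eq:ach} lies in $\mathcal C(P)$ for some $K$ and all $P$. It is enough to check this for large $P$, since $K$ can be increased. The region $\D^\beta_{\rm outer}$ is a polygon, so if its vertices are attainable, time sharing gives one constant for the whole region. In this section, the constants in $O(\cdot)$ depend on neither $P$ nor $K$.

We may assume $N_1\ge N_2$, which rules out Condition A2. We may also assume $M_j\le N$, because switching off transmit antennas beyond $N$ leaves $\D^\beta_{\rm outer}$ unchanged.

For $\alpha\in[0,1]$, a {\em level-$\alpha$ input} is a vector with i.i.d.\ entries uniform on the complex disc of radius $P^{\alpha/2}/(2\sqrt N)$. A transmitter that sends a sum of at most two such inputs always meets the power constraint. We write $[\cdot]$ for entrywise rounding to the nearest Gaussian integer and $\mathsf H$ for discrete entropy. If a Gaussian-integer vector is within $O(1)$ in mean square of a function of the conditioning variables, then its conditional entropy is $O(1)$.

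Two standard tools are needed. The second is the joint-decoding form of compress-and-forward; see \cite[Ch.~16]{EK}.

\begin{lemma}\label{lem:mi}
Let $X\in\mathbb{C}^M$ be a level-$\alpha$ input independent of $C$. Let $\Phi$ be a $k\times M$ matrix, $k\le M$, that has i.i.d.\ $\CN(0,1)$ entries and is a function of $C$. Suppose that $\Phi X+\nu$ is a function of $(U,C)$, where $\E|\nu_l|^2=O(P^{\epsilon_l})$ for each $l$. Then
\[
I(X;U|C)\ge\sum_{l=1}^k(\alpha-\epsilon_l)\log P-O(1).
\]
\end{lemma}
\begin{IEEEproof}
We have $I(X;U|C)\ge I(\Phi X;\Phi X+\nu|C)\ge h(\Phi X|C)-\sum_l\log(\pi e\,\E|\nu_l|^2)$. Let $\Phi_0$ consist of the first $k$ columns of $\Phi$. Conditioning on the last $M-k$ entries of $X$ gives $h(\Phi X|C)\ge k\alpha\log P+\E\log|\det\Phi_0|^2-O(1)$.
\end{IEEEproof}

\begin{lemma}\label{lem:bin}
Consider a memoryless channel with independent inputs $X=(X_l)$ and outputs $(U,D)$, where $D$ is discrete and both $I(X;U,D)$ and $\mathsf H(D|X,U)$ are finite. Input $l$ uses an i.i.d.\ random codebook of rate $R_l$. A decoder is given $U^n$ and the index of $D^n$ in an independent random binning of rate $r\ge0$. It can recover all messages with vanishing error probability if, for every non-empty set $\mathcal T$ of inputs,
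\[
\sum_{l\in\mathcal T}R_l<\min\Big\{I(X_{\mathcal T};U,D|X_{\mathcal T^c}),\ \ I(X_{\mathcal T};U|X_{\mathcal T^c})+r-\mathsf H(D|X,U)\Big\}.
\]
\end{lemma}
\begin{IEEEproof}
Fix $\eta>0$. The decoder looks for a message tuple and a sequence in the given bin that pass two tests. First, for every $\mathcal T$, the normalized information densities of both mutual informations above must exceed their means minus $\eta$. Second, the sequence must have conditional probability at least $2^{-n(\mathsf H(D|X,U)+\eta)}$ given the codewords and $U^n$. The true pair passes with probability tending to 1, by the law of large numbers.

Consider a tuple that is wrong exactly on $\mathcal T$. By Markov's inequality, it passes together with the true $D^n$ with probability at most $2^{-n(I(X_{\mathcal T};U,D|X_{\mathcal T^c})-\eta)}$. To pass with any other sequence, it must meet the threshold that involves only $U^n$, which has probability at most $2^{-n(I(X_{\mathcal T};U|X_{\mathcal T^c})-\eta)}$. At most $2^{n(\mathsf H(D|X,U)+\eta)}$ sequences then pass the second test, and each wrong one lies in the given bin with probability $2^{-nr}$. A union bound with small $\eta$ completes the proof.
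\end{IEEEproof}

Call a point {\em elementary} if it satisfies $L_{01}$ and $L_{02}$ and has either $d_2=0$ or $d_1+d_2\le N_2$. Elementary points are attainable without feedback. Use level-1 inputs, and in the second case let both receivers decode both messages. Lemmas \ref{lem:mi} and \ref{lem:bin} apply with $D$ constant.

If $M_1\le N_2$, then $L_3$ makes every point of $\D^\beta_{\rm outer}$ elementary. We therefore assume $M_1>N_2$, so that $L_1$ reads $d_1/M_1+d_2/N_2\le1$. Two cases remain.
\begin{itemize}
\item \underline{Case A:} $\min(M_1,M_2)\le N_1$. This includes every IC that satisfies Condition A1.
\item \underline{Case B:} $\min(M_1,M_2)>N_1$.
\end{itemize}

\subsection{Proof of \eqref{eq:ach} under Case A}

Let T2 use only $m_2=\min(M_2,N_2)$ antennas, let R1 use only $n_1=\min(M_1,N_1)$ antennas, and put $n_2=N_2$. Then
\[
m_2\le n_2\le n_1\le M_1\le n_1+n_2 .
\]
Let $d\in\D^\beta_{\rm outer}$ be non-elementary. Then $d_2>0$, and by $L_3$ we have $n_2<d_1+d_2\le n_1$. Define
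\[
s=\frac{d_1+d_2-N_2}{M_1-N_2},\qquad d_c=d_1-M_1s,\qquad \epsilon=(s-\beta_1)^+ .
\]
These parameters satisfy
\begin{align}
d_c+d_2&=n_2(1-s),\label{eq:p1}\\
d_c+d_2+(M_1-n_1)s&\le n_1(1-s),\label{eq:p2}\\
d_2&\le m_2(1-\epsilon).\label{eq:p3}
\end{align}
Indeed, \eqref{eq:p1} is an identity, and \eqref{eq:p2} restates $d_1+d_2\le n_1$. Bound $L_1$ is equivalent to $d_c\ge0$, so \eqref{eq:p1} also gives $0<s<1$. If $\epsilon=0$, then \eqref{eq:p3} is $L_{02}$. If $m_2=n_2$, it follows from \eqref{eq:p1}. In the remaining case, $M_2<N_2<n_1$, so Condition A1 holds and \eqref{eq:p3} is $L_4$.

\underline{Encoding:} Transmission takes place over $B$ blocks of $n$ slots, with independent codebooks and binnings in each block. T2 sends a level-1 input $X_2$. T1 sends $X_c+X_p$, where the common part $X_c$ has level 1 and the private part $X_p$ has level $s$.

Choose a receiver $i$ with $\beta_{i1}=\beta_1$, and let $F$ be a set of $m_2$ of its active antennas. Write $H_{Fj}$ and $\hat H_{Fj}$ for the corresponding rows of the channel matrices and estimates. After each block, T1 uses its feedback to compute, for every slot of that block,
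\[
D_1=\big[P^{-\epsilon/2}\,(Y_F-\hat H_{F1}X_p)\big],\qquad D_2=[Y_2].
\]
The residual $(H_{F1}-\hat H_{F1})X_p$ has power $O(P^{s-\beta_1})$. Therefore
\begin{equation}\label{eq:clean}
P^{\epsilon/2}D_1=H_{F1}X_c+H_{F2}X_2+\nu,\qquad \E\|\nu\|^2=O(P^\epsilon).
\end{equation}
T1 bins the sequences $D_1^n$ and $D_2^n$ at the rates
\[
r_1=m_2(s-\epsilon)\log P,\qquad r_2=(M_1-n_1)s\log P .
\]

In each block, $X_2$ carries new data at rate $R_2=d_2\log P-K$, and $X_p$ carries new data at rate $R_p=M_1s\log P-K$. Both rates are positive for large $P$. The codeword $X_c$ carries new data at rate $d_c\log P$, together with the two bin indices of the previous block. These indices have fixed values in the first block.

After block $B$, T2 is silent and T1 sends the last two indices to both receivers at some fixed positive rate. The time this takes does not grow with $B$, so the rate loss vanishes as $B\to\infty$.

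\underline{Decoding of $X_c$ and $X_2$:} Both receivers decode backward. When they reach a block, they already know the bin indices of its sequences $D_1^n$ and $D_2^n$. The indices carried by its codeword $X_c$ depend only on earlier blocks, so they are independent of the current codebooks, channels, and noises.

R2 can compute every $D_2$ index from its own outputs. The rate of $X_c$ that R$i$ must resolve is therefore
\[
R_c^{(1)}=d_c\log P+r_1+r_2,\qquad R_c^{(2)}=d_c\log P+r_1 .
\]
Apply Lemma \ref{lem:bin} at R$i$ with inputs $(X_c,X_2)$, $U=(Y_i,H)$, and $D=D_1$, treating $X_p$ as noise. By \eqref{eq:clean}, $\mathsf H(D_1|X_c,X_2,U)=O(1)$. Lemma \ref{lem:mi} gives
\begin{align*}
I(X_2;U|X_c)&\ge m_2(1-s)\log P-O(1),\\
I(X_2;U,D_1|X_c)&\ge m_2(1-\epsilon)\log P-O(1),\\
I(X_c;U|X_2)&\ge n_i(1-s)\log P-O(1),\\
I(X_c;U,D_1|X_2)&\ge\big(m_2(1-\epsilon)+(n_i-m_2)(1-s)\big)\log P-O(1).
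\end{align*}
The last line uses the $m_2$ equations in \eqref{eq:clean} and $n_i-m_2$ antennas of R$i$ outside $F$, for a total of $n_i\le M_1$ distinct rows of $H_1$. Its right side equals $n_i(1-s)\log P+r_1-O(1)$. The last two lines also bound $I(X_c,X_2;U)$ and $I(X_c,X_2;U,D_1)$ from below. So all the conditions of Lemma \ref{lem:bin} are met if
\begin{align*}
R_2&<m_2(1-\epsilon)\log P-O(1),\\
R_c^{(i)}+R_2&<n_i(1-s)\log P+r_1-O(1).
\end{align*}
By \eqref{eq:p1}--\eqref{eq:p3}, these hold at both receivers when $K$ is large enough. Each receiver thus recovers $X_c$ and $X_2$, and with them the bin indices needed for the preceding block.

\underline{Decoding of $X_p$:} Apply Lemma \ref{lem:bin} at R1 again, now with input $X_p$, $U=(Y_1,H,X_c,X_2)$, and $D=D_2$. We have $\mathsf H(D_2|X_p,U)=O(1)$. Since $n_1\le M_1\le n_1+n_2$, Lemma \ref{lem:mi} gives
\[
I(X_p;U)+r_2\ge M_1s\log P-O(1),\qquad I(X_p;U,D_2)\ge M_1s\log P-O(1).
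\]
So $X_p$ is decoded when $K$ is large enough.

For fixed $B$, a union bound over the blocks shows that the error probability, averaged over codebooks and binnings, tends to zero. User 1 obtains the rate $d_c\log P+R_p=d_1\log P-K$. Hence $d$ is attainable.

\subsection{Proof of \eqref{eq:ach} under Case B}

Here $L_2$ reads $d_1/N_1+d_2/M_2\le1$. The region lies in the quadrilateral cut from $\mathbb{R}_+^2$ by $L_1$ and $L_2$. Its vertices $(0,0)$, $(N_1,0)$, and $(0,N_2)$ are elementary. For the fourth, we use a digital form of the three-phase scheme of \cite{MAT,VVdel}, which needs no channel estimates.

Let $t_i=N_i/(M_i-N_i)$ and $\{i,j\}=\{1,2\}$. In Phase $i$, which lasts $t_in$ slots, T$i$ alone sends a level-1 codeword of rate $M_i\log P-2K$. It then bins the sequence $[Y_j]$ of that phase at rate $(M_i-N_i)\log P-K$.

In Phase 3, which lasts $n$ slots, both transmitters send their bin indices with level-1 codewords. The index of T$i$ has rate $N_i\log P-t_iK$. R$i$ computes the index of T$j$ from its own earlier outputs and subtracts that codeword. For large $K$ it then decodes the index of T$i$. Finally, Lemmas \ref{lem:mi} and \ref{lem:bin}, with $U=(Y_i,H)$ and $D=[Y_j]$, show that R$i$ decodes its Phase $i$ message.

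The point $d_i=M_it_i/(1+t_1+t_2)$, $i=1,2$, is therefore attainable. Since $M_it_i/N_i=1+t_i$, it meets $L_1$ and $L_2$ with equality. This completes the proof of Theorem \ref{thm:main}.

\section{Conclusion}

The DoF region of the Rayleigh-faded MIMO IC with output feedback has been determined for every quality of delayed CSIT. It differs from the Shannon-feedback region by at most one linear bound, which becomes redundant at an explicit quality exponent below one. With no CSIT, the result completes the characterization of the output-feedback region. It also shows that output feedback is strictly weaker than delayed CSIT on every IC for which that region was open.

We do not know whether the $\log\log P$ term in Theorem \ref{thm:outer} is necessary. We have also not treated the more general fading laws of \cite{TMPS}, or imperfect CSIT when each transmitter hears only its own receiver.

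\appendices

\section{Proof of Lemma \ref{lem:old}}\label{app:old}

The proof of $L_1$ below is the statistical-equivalence argument of \cite{VV}, with the error terms kept bounded. We use \eqref{eq:R2}--\eqref{eq:sum} with $S=(H,\hat H)$.

Since $h(Y_2^n|\M_2,S^n)\ge nN_2\log\pi e$, inequality \eqref{eq:R2} gives $R_2\le N_2\log P+O(1)$. Inequality \eqref{eq:R1}, the chain rule, and Lemma \ref{lem:rest} give $R_1\le M_1'\log P+O(1)$. Together with their mirror images, these prove $L_{01}$ and $L_{02}$.

Since $\Delta_k\le n\log P+O(n)$, inequality \eqref{eq:sum} gives
\[
R_1+R_2\le(N_2+m)\log P+O(1),\qquad\text{where } N_2+m=\min\big[N,\max(M_1,N_2)\big].
\]
This bound, its mirror image, and the sum of $L_{01}$ and $L_{02}$ prove $L_3$.

If $M_1\le N_2$, then $L_1$ reads $d_1+d_2\le\min(N_2,M_1+M_2)$ and follows from $L_3$. Suppose $M_1>N_2$, and let $\mathcal Q_t=(\M_2,Y^{t-1},S^{t-1},H(t))$. Given $\mathcal Q_t$, the rest of $S^n$ is independent of $Y(t)$. The channel rows and noises of the $N$ receive antennas at time $t$ are exchangeable and independent of the messages and the past. Hence $h(Y_{\mathcal A}(t)|\mathcal Q_t)$ depends on $\mathcal A$ only through its size $k$; call it $\varphi_t(k)$.

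Conditioning reduces entropy, so $\varphi_t$ is concave, and $\varphi_t(0)=0$. Therefore $\varphi_t(M_1')/M_1'\le\varphi_t(N_2)/N_2$. By \eqref{eq:R2}, \eqref{eq:R1}, and Lemma \ref{lem:rest},
\[
nR_2\le nN_2\log P-\sum_t\varphi_t(N_2)+O(n),\qquad nR_1\le\sum_t\varphi_t(M_1')+O(n).
\]
Thus $R_1/M_1'+R_2/N_2\le\log P+O(1)$, which is $L_1$. Exchanging the users gives $L_2$.

\section{Proofs of Corollaries \ref{cor:op} and \ref{cor:thr}}\label{app:cor}

If neither condition holds, Theorem \ref{thm:main} gives $\D^{\rm op}=\D^{\rm S}$ directly. Assume Condition A1, and put $m=M_1'-N_2$ and $s=(d_1+d_2-N_2)/m$. After redundant bounds are removed, $\D^{\rm S}$ is the subset of $\mathbb{R}_+^2$ given by
\begin{equation}\label{eq:DS}
d_2\le M_2,\qquad s\le\frac{N_1-N_2}{m},\qquad s+\frac{d_2}{N_2}\le1 .
\end{equation}
Bound $L_4$ is $s+d_2/M_2\le1+\beta_1$.

\subsection{Proof of Corollary \ref{cor:op}}

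For $\beta_1=0$, bound $L_4$ implies the last inequality in \eqref{eq:DS}, because $M_2<N_2$. This gives the stated form of $\D^{\rm op}$.

By \cite[Theorem 2]{VVdel}, as also restated in \cite{TMPS}, under Condition A1 the region $\D^{\rm dCSI}$ is either $\D^{\rm S}$ or the part of $\D^{\rm S}$ in which
\begin{equation}\label{eq:dcsi}
d_1+\Big(1+\frac{N_1+N_2-M_2}{N_2}\Big)d_2\le N_1+N_2 .
\end{equation}
Since $m\le N_1$, every $d\in\D^{\rm op}$ satisfies $d_1+d_2\le N_2+N_1(1-d_2/M_2)$. Moreover,
\[
\frac{N_1}{M_2}-\frac{N_1+N_2-M_2}{N_2}=\frac{(N_1-M_2)(N_2-M_2)}{M_2N_2}>0 .
\]
So $d$ satisfies \eqref{eq:dcsi}, strictly if $d_2>0$. Hence $\D^{\rm op}\subseteq\D^{\rm dCSI}$. The point $(N_2-M_2,M_2)\in\D^{\rm op}$ meets $L_4$ with equality, but it satisfies \eqref{eq:dcsi} and the last two inequalities in \eqref{eq:DS} strictly. Increasing its first coordinate slightly gives a point of $\D^{\rm dCSI}\setminus\D^{\rm op}$.

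By \cite{ZG} and \cite[Theorem 1]{VVloc}, with $n_1=\min(M_1,N_1)$,
\[
\D^{\rm no}=\Big\{d\in\mathbb{R}_+^2\ \Big|\ d_2\le M_2,\ \ d_1+\frac{n_1-N_2+M_2}{M_2}\,d_2\le n_1\Big\}.
\]
If $M_1\le N_1$, then $n_1=M_1'$ and the two regions coincide. If $M_1>N_1$, then $(N_1-\eta,\eta)\in\D^{\rm op}\setminus\D^{\rm no}$ for small $\eta>0$.

\subsection{Proof of Corollary \ref{cor:thr}}

By \eqref{eq:DS}, every point of $\D^{\rm S}$ satisfies
\[
s+\frac{d_2}{M_2}-1\le\min\Big(\frac{d_2}{M_2}-\frac{d_2}{N_2},\ \frac{N_1-N_2}{m}\Big)\le\beta^\star .
\]
Equality holds at $(N_2-M_2+m\beta^\star,\ M_2)\in\D^{\rm S}$. Therefore $L_4$ is redundant exactly when $\beta_1\ge\beta^\star$. Finally, $0<\beta^\star<1$ because $0<M_2<N_2<N_1$.

\end{document}
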